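\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\hga}{{\hat\gamma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title[Profile decompositions via local smoothing]{Profile decompositions\\
of fractional Schr\"odinger equations\\ via local smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the linear profile decomposition of
Cho, Hwang, Kwon and Lee for the fractional Schr\"odinger equation in
$\R^{1+d}$, $d\ge3$, of order $d/(d-1)<\al<2$, with angularly regular data.
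The full range of exponents is obtained from an $L^2$ local smoothing estimate
and the Sobolev embedding on an annulus. No Strichartz estimate is assumed, and
no bilinear estimate, Bessel function or Littlewood--Paley decomposition is
needed.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the Cauchy problem
\begin{equation}\label{eqn}
iu_t+(-\Delta)^{\frac\al2}u=0\quad\text{in }\R^{1+d},\qquad
u(0)=f\in L^2_\rho H^\ga_\sigma,
\end{equation}
where $d\ge3$ and $\frac d{d-1}<\al<2$. In polar coordinates $x=\rho\sigma$ we
put $D_\sigma=(1-\Delta_\sigma)^{1/2}$, with $\Delta_\sigma$ the Laplacian of
$S^{d-1}$, and
\[
\|f\|_{L^r_\rho H^\ga_\sigma}
=\Big(\int_0^\infty\|D_\sigma^\ga f(\rho\,\cdot)\|_{L^2(S^{d-1})}^r\,
\rho^{d-1}\,d\rho\Big)^{1/r}.
\]

A profile decomposition describes how a bounded sequence of data can fail to be
compact with respect to a space-time norm of the solutions. For $\al=2$ and
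$L^2$ data such results are due to Merle and Vega \cite{mv}, Carles and Keraani
\cite{ck}, and B\'egout and Vargas \cite{bv}. For $\al<2$, Cho, Hwang, Kwon and
Lee treated radial data in \cite{chkl1} and data in $L^2_\rho H^\ga_\sigma$ in
\cite{chkl2}, with applications to blowup for the mass-critical Hartree
equation. The proof in \cite{chkl2} starts from a Strichartz estimate with
angular smoothing \cite{chl}. That estimate is refined by means of a bilinear
estimate, which rests on bounds for Bessel functions, followed by an $L^4$
estimate and several interpolations. Scales and time translations are then
extracted in two separate stages, and a further orthogonality lemma is used to
merge the stages.

Write $U(t)f=e^{it(-\Delta)^{\al/2}}f$ for the solution of \eqref{eqn}, so that
$\widehat{U(t)f}=e^{it|\xi|^\al}\widehat f$, where
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The dilations
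$\delta_hf=h^{-d/2}f(\cdot/h)$, $h>0$, satisfy
\begin{equation}\label{comm}
\delta_hU(t)=U(h^\al t)\delta_h .
\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{chkl2}.

\begin{thm}[{\cite[Theorem 1.1]{chkl2}}]\label{main}
Let $d\ge3$, $\frac d{d-1}<\al<2$, $\ga\ge0$, and let
$\|u_n\|_{L^2_\rho H^\ga_\sigma}\le1$ for all $n$. After passing to a
subsequence, one can find $\phi^j\in L^2_\rho H^\ga_\sigma$ and
$(h^j_n,t^j_n)\in(0,\infty)\times\R$, $j\ge1$, such that the decompositions
\[
u_n=\sum_{j=1}^lU(t^j_n)\delta_{h^j_n}\phi^j+\omega^l_n,\qquad l\ge0,
\]
have the following properties.

\noindent$(1)$ Whenever
\begin{equation}\label{range}
2<q,r<\infty,\qquad\frac\al q+\frac dr=\frac d2,\qquad
\hga<\frac{d-1}2-\frac1q-\frac{d-1}r,
\end{equation}
we have
\[
\lim_{l\to\infty}\limsup_{n\to\infty}
\|U(\cdot)\omega^l_n\|_{L^q_tL^r_\rho H^{\ga+\hga}_\sigma(\R\times\R^d)}=0.
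\]
$(2)$ If $j\ne k$, then
\[
\lim_{n\to\infty}\Big(\frac{h^j_n}{h^k_n}+\frac{h^k_n}{h^j_n}
+\frac{|t^j_n-t^k_n|}{(h^j_n)^\al}
+\frac{|t^j_n-t^k_n|}{(h^k_n)^\al}\Big)=\infty.
\]
$(3)$ For every $l\ge0$, as $n\to\infty$,
\[
\|u_n\|^2_{L^2_\rho H^\ga_\sigma}
=\sum_{j=1}^l\|\phi^j\|^2_{L^2_\rho H^\ga_\sigma}
+\|\omega^l_n\|^2_{L^2_\rho H^\ga_\sigma}+o(1).
\]
\end{thm}

We decompose physical space, instead of frequency space, into dyadic annuli.
The reason is that, given the scaling relation, the last condition in
\eqref{range} is equivalent to
\begin{equation}\label{key}
s:=\hga+\frac12-\frac1r<\frac{\al-1}q .
\end{equation}
The left side is the number of derivatives needed to control the
$L^r_\rho H^\hga_\sigma$ norm on an annulus. The right side is the number of
derivatives that $U(t)f$ gains locally in $L^q_t$, by interpolation between
local smoothing and conservation of mass. Since the inequality is strict, there
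is room to use a negative Sobolev norm in place of the mass, and Rellich's
theorem then supplies the compactness. Scales and times can thus be extracted
together.

The individual ingredients are well known. Local smoothing goes back, for
Schr\"odinger type equations, to \cite{cs,sj,ve,ky}, and Lemma \ref{smoothing}
is proved by the usual application of Plancherel's theorem in time. Vilela
\cite{vi} deduced radial Strichartz estimates from smoothing estimates and a
Sobolev embedding; see Fang and Wang \cite{fw} and D'Ancona and Luc\`a
\cite{dl} for related arguments with angular norms. Summing a local inequality
over cells while keeping a supremum is a device associated with Lieb \cite{lieb}
and Lions \cite{lions}; see \cite[Section 2.1]{ti}. The extraction in Section
\ref{sec3} is the standard Hilbert space argument \cite{ge,bg,st,kv}. What we
add is their combination in Proposition \ref{refined}, which takes the place of
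the harmonic analysis in \cite{chkl2}.

Section \ref{sec2} contains the refined Strichartz estimate, and Section
\ref{sec3} the proof of Theorem \ref{main}. Apart from Plancherel's theorem and
elementary inequalities, we use the following textbook facts:
\begin{itemize}
\item the embedding $H^{\frac12-\frac1r}(\R)\subset L^r(\R)$ for $2<r<\infty$;
\item the interpolation identity $[L^2,H^1]_s=H^s$, $0<s<1$, on $\R^d$ and on
$\R\times S^{d-1}$;
\item Rellich's theorem: multiplication by a function in $C_0^\infty(\R^d)$ is
compact from $L^2$ to $H^{-1}$;
\item the invariance under the Fourier transform of the subspace of $L^2(\R^d)$
spanned by products of radial functions and spherical harmonics of a given
degree \cite[Chapter IV]{sw}.
\end{itemize}

\section{Refined Strichartz estimates}\label{sec2}
Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and
$\|v\|_{H^s}^2=(2\pi)^{-d}\int\langle\xi\rangle^{2s}|\widehat v|^2\,d\xi$. Fix
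$\chi\in C_0^\infty(\R^d)$, supported in $\{\frac12\le|x|\le4\}$, with
$0\le\chi\le1$ and $\chi=1$ on $\{1\le|x|\le2\}$. For $k\in\Z$ the function
\[
Q_kv=\chi\,\delta_{2^{-k}}v
\]
is the part of $v$ in $|x|\sim2^k$, rescaled to unit size. Since the dyadic
dilates of the support of $\chi$ have bounded overlap,
\begin{equation}\label{mass}
\sum_k\|Q_kv\|_2^2\lesssim\|v\|_2^2 .
\end{equation}

The first lemma is local smoothing, summed over all scales.

\begin{lem}\label{smoothing}
If $0\le b<\frac{\al-1}2$, then
\[
\int_\R\sum_k2^{-k\al}\|Q_kU(t)f\|_{H^b}^2\,dt\lesssim\|f\|_2^2 .
\]
\end{lem}

\begin{proof}
By density and Fatou's lemma we may take
$\widehat f\in C_0^\infty(\R^d\setminus\{0\})$. Fix $\eta\in\R^d$. In polar
coordinates,
\[
\widehat{\chi U(t)f}(\eta)=\frac1{(2\pi)^d}\int_0^\infty e^{it\lambda^\al}
\int_{|\xi|=\lambda}\widehat\chi(\eta-\xi)\widehat f(\xi)\,dS(\xi)\,d\lambda .
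\]
The function $\widehat\chi$ decays rapidly, and a sphere meets each unit cube in
a set of area $O(1)$. Hence
$\int_{|\xi|=\lambda}|\widehat\chi(\eta-\xi)|\,dS\lesssim\min(\lambda^{d-1},1)$,
uniformly in $\eta$. Plancherel's theorem in the variable $\tau=\lambda^\al$ and
the Cauchy--Schwarz inequality on the sphere give
\begin{align*}
\int_\R|\widehat{\chi U(t)f}(\eta)|^2\,dt
&=c\int_0^\infty\lambda^{1-\al}\Big|\int_{|\xi|=\lambda}
\widehat\chi(\eta-\xi)\widehat f(\xi)\,dS\Big|^2d\lambda\\
&\lesssim\int_{\R^d}\min(|\xi|^{d-\al},|\xi|^{1-\al})\,
|\widehat\chi(\eta-\xi)|\,|\widehat f(\xi)|^2\,d\xi .
\end{align*}
Multiply by $\langle\eta\rangle^{2b}\lesssim
\langle\xi\rangle^{2b}\langle\eta-\xi\rangle^{2b}$ and integrate in $\eta$. This
yields
\[
\int_\R\|\chi U(t)f\|_{H^b}^2\,dt\lesssim\int w(\xi)|\widehat f(\xi)|^2\,d\xi,
\qquad w(\xi)=\min(|\xi|^{d-\al},|\xi|^{2b+1-\al}).
\]
Applying this to $\delta_{2^{-k}}f$ and using \eqref{comm}, we get
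\[
\int_\R2^{-k\al}\|Q_kU(t)f\|_{H^b}^2\,dt
\lesssim\int w(2^k\xi)|\widehat f(\xi)|^2\,d\xi .
\]
Finally, $\sum_kw(2^k\xi)\lesssim1$ because $d-\al>0>2b+1-\al$.
\end{proof}

The second lemma is the Sobolev embedding in the radial variable.

\begin{lem}\label{sobolev}
If $2<r<\infty$, $\hga\ge0$ and $s=\hga+\frac12-\frac1r\le1$, then
\[
\|v\|_{L^r_\rho H^\hga_\sigma}^r\lesssim
\sum_k\big(2^{-k(\frac d2-\frac dr)}\|Q_kv\|_{H^s}\big)^r .
\]
\end{lem}

\begin{proof}
Split the integral on the left into the ranges $2^k\le\rho<2^{k+1}$ and rescale.
It then suffices to prove
\begin{equation}\label{annulus}
\Big(\int_1^2\|D_\sigma^\hga\phi(\rho\,\cdot)\|_{L^2(S^{d-1})}^r\,d\rho
\Big)^{1/r}\lesssim\|\phi\|_{H^s},
\end{equation}
which we apply to $\phi=Q_kv$. Define $T\phi(\rho,\sigma)=(\chi\phi)(\rho\sigma)$
for $\rho>0$, and $T\phi=0$ for $\rho\le0$. Since
$|\nabla\phi|^2=|\partial_\rho\phi|^2+\rho^{-2}|\nabla_\sigma\phi|^2$ and
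$\rho\sim1$ on the support of $\chi$, the operator $T$ is bounded from
$H^s(\R^d)$ to $H^s(\R\times S^{d-1})$ for $s=0$ and $s=1$. By interpolation the
same holds for $0\le s\le1$.

Expand $T\phi=\sum_ma_m(\rho)Y_m(\sigma)$ in an orthonormal basis of spherical
harmonics, with $D_\sigma Y_m=\kappa_mY_m$ and $\kappa_m\ge1$. By Minkowski's
inequality and the embedding $H^{\frac12-\frac1r}(\R)\subset L^r(\R)$, the
square of the left side of \eqref{annulus} is at most
\begin{align*}
\sum_m\kappa_m^{2\hga}\|a_m\|_{L^r(\R)}^2
&\lesssim\sum_m\int_\R\kappa_m^{2\hga}(1+\tau^2)^{\frac12-\frac1r}
|\widehat{a_m}(\tau)|^2\,d\tau\\
&\le\sum_m\int_\R(\kappa_m^2+\tau^2)^s|\widehat{a_m}(\tau)|^2\,d\tau
\sim\|T\phi\|_{H^s(\R\times S^{d-1})}^2 .
\end{align*}
This proves \eqref{annulus}.
\end{proof}

We measure the concentration of $f$ by
\[
N(f)=\sup_{h>0,\ t\in\R}\|\chi\,\delta_hU(t)f\|_{H^{-1}} .
\]
Note that $N(f)\le\|f\|_2$, so the next estimate contains the Strichartz
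estimate itself.

\begin{prop}\label{refined}
If $q,r,\hga$ satisfy \eqref{range}, then for some $\theta\in(0,1)$
\[
\|U(\cdot)f\|_{L^q_tL^r_\rho H^\hga_\sigma}
\lesssim N(f)^\theta\|f\|_2^{1-\theta}.
\]
\end{prop}

\begin{proof}
The upper bound for $\hga$ in \eqref{range} equals
$(\frac12-\frac1r)(d-1-\frac d\al)$, which is positive. As the norm on the left
increases with $\hga$, we may assume $\hga\ge0$. We also normalize $\|f\|_2=1$.

The number $s$ in \eqref{key} satisfies $0<s<\frac{\al-1}q<1$. Choose
$\ep\in(0,1)$ so small that $b:=\frac12(qs+(q-2)\ep)<\frac{\al-1}2$. Then
$s=\frac2qb-(1-\frac2q)\ep$. For fixed $t$ put
\[
A_k=2^{-k\al/2}\|Q_kU(t)f\|_{H^b},\qquad B_k=\|Q_kU(t)f\|_{H^{-\ep}} .
\]
H\"older's inequality on the Fourier side gives
\[
2^{-k\al/q}\|Q_kU(t)f\|_{H^s}\le A_k^{2/q}B_k^{1-2/q},
\]
and also
\[
B_k\le\|Q_kU(t)f\|_2^{1-\ep}\|Q_kU(t)f\|_{H^{-1}}^\ep\le N(f)^\ep .
\]
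Moreover $\|B\|_{\ell^2}\lesssim1$ by \eqref{mass}, so
\[
\|B\|_{\ell^r}\le\|B\|_{\ell^2}^{2/r}\|B\|_{\ell^\infty}^{1-2/r}
\lesssim N(f)^{\ep(1-2/r)} .
\]
Since $\frac d2-\frac dr=\frac\al q$, Lemma \ref{sobolev} and H\"older's
inequality in $k$ now show that
\[
\|U(t)f\|_{L^r_\rho H^\hga_\sigma}
\lesssim\|A\|_{\ell^r}^{2/q}\|B\|_{\ell^r}^{1-2/q}
\lesssim\|A\|_{\ell^2}^{2/q}N(f)^\theta,
\]
with $\theta=\ep(1-\frac2q)(1-\frac2r)$. Raise this to the power $q$ and
integrate in $t$. The proof is complete, because
$\int_\R\|A\|_{\ell^2}^2\,dt\lesssim1$ by Lemma \ref{smoothing}.
\end{proof}

\section{Linear profile decomposition}\label{sec3}
In this section $\langle\cdot,\cdot\rangle$ and $\wto$ denote the inner product
and weak convergence in $L^2(\R^d)$.

\subsection{Preliminaries on the symmetry group}
By \eqref{comm} the unitary operators $g=U(t)\delta_h$ form a group $G$, and
\[
N(f)=\sup_{g\in G}\|\chi\,g^{-1}f\|_{H^{-1}} .
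\]
Put $|g|=h+h^{-1}+|t|$. If $g'=U(t')\delta_{h'}$, then
$g^{-1}g'=U(h^{-\al}(t'-t))\delta_{h'/h}$, so that
\begin{equation}\label{dist}
|g^{-1}g'|=\frac{h'}h+\frac h{h'}+\frac{|t'-t|}{h^\al}.
\end{equation}

\begin{lem}\label{group}
Let $g_n\in G$ and $\phi\in L^2$. If $|g_n|$ is bounded, then $g_n\phi$ has a
subsequence that converges in $L^2$. If $|g_n|\to\infty$, then $g_n\phi\wto0$.
\end{lem}

\begin{proof}
The first assertion holds because $(h,t)\mapsto U(t)\delta_h\phi$ is continuous
into $L^2$. For the second, by density it is enough to show that
$\langle g_n\phi,\psi\rangle\to0$ when
$\widehat\phi,\widehat\psi\in C_0^\infty(\R^d\setminus\{0\})$. The integral
\[
\langle U(t)\delta_h\phi,\psi\rangle=\frac{h^{d/2}}{(2\pi)^d}\int
e^{it|\xi|^\al}\widehat\phi(h\xi)\overline{\widehat\psi(\xi)}\,d\xi
\]
vanishes unless $h$ lies in a fixed compact subset of $(0,\infty)$. For such $h$
it is $O(\langle t\rangle^{-1})$, by one integration by parts in $|\xi|$. Thus
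$|\langle g\phi,\psi\rangle|\le C_{\phi,\psi}|g|^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Dilations and radial Fourier multipliers preserve the degree of spherical
harmonics. Hence the unitary map $D_\sigma^\ga:L^2_\rho H^\ga_\sigma\to L^2$
commutes with $G$. Replacing $u_n$ by $D_\sigma^\ga u_n$, and applying
$D_\sigma^{-\ga}$ to the resulting decomposition, we may assume $\ga=0$.

Set $\omega_n^0=u_n$. Passing to a subsequence at each step, we construct
$g_n^l=U(t_n^l)\delta_{h_n^l}$, $\phi^l$ and
$\omega_n^l=\omega_n^{l-1}-g_n^l\phi^l$ such that
\begin{equation}\label{induct}
|(g_n^j)^{-1}g_n^l|\to\infty\quad(1\le j<l),\qquad
(g_n^j)^{-1}\omega_n^l\wto0\quad(1\le j\le l).
\end{equation}
Let $l\ge1$ and suppose that the previous steps have been carried out. Put
$\nu_l=\limsup_nN(\omega_n^{l-1})$, which is finite since $\omega_n^{l-1}$ is
bounded in $L^2$. Along a subsequence we can choose $g_n^l\in G$ and
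$\phi^l\in L^2$ with
\begin{equation}\label{choice}
\|\chi\,(g_n^l)^{-1}\omega_n^{l-1}\|_{H^{-1}}\to\nu_l,\qquad
(g_n^l)^{-1}\omega_n^{l-1}\wto\phi^l .
\end{equation}
If $\nu_l=0$, the first limit holds for any $g_n^l$, and in this case we take
$t_n^l=0$ and $h_n^l=n(1+\sum_{j<l}h_n^j)$. By Rellich's theorem,
\begin{equation}\label{nu}
\nu_l=\|\chi\phi^l\|_{H^{-1}}\le\|\phi^l\|_2 .
\end{equation}

We check \eqref{induct}. If $\nu_l=0$, its first part follows from \eqref{dist}
and the choice of $h_n^l$. Let $\nu_l>0$, and suppose that
$|(g_n^j)^{-1}g_n^l|$ is bounded along a subsequence for some $j<l$. By Lemma
\ref{group}, $(g_n^j)^{-1}g_n^l\phi^l$ converges in norm along a further
subsequence, while $(g_n^j)^{-1}\omega_n^{l-1}\wto0$ by the induction
hypothesis. Along that subsequence,
\[
\|\phi^l\|_2^2=\lim_n\langle\omega_n^{l-1},g_n^l\phi^l\rangle
=\lim_n\langle(g_n^j)^{-1}\omega_n^{l-1},(g_n^j)^{-1}g_n^l\phi^l\rangle=0,
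\]
contrary to \eqref{nu}. This proves the first part of \eqref{induct}. For the
second part, write
\[
(g_n^j)^{-1}\omega_n^l=(g_n^j)^{-1}\omega_n^{l-1}-(g_n^j)^{-1}g_n^l\phi^l .
\]
For $j=l$ this tends weakly to zero by \eqref{choice}. For $j<l$ both terms do,
by the induction hypothesis and Lemma \ref{group}. The construction is complete.

Now pass to the diagonal subsequence. For each $l$ at most finitely many $g_n^l$
are left undefined, and we choose these arbitrarily. Property (2) follows from
\eqref{dist} and \eqref{induct}. By \eqref{choice},
\[
\|\omega_n^l\|_2^2=\|(g_n^l)^{-1}\omega_n^{l-1}-\phi^l\|_2^2
=\|\omega_n^{l-1}\|_2^2-\|\phi^l\|_2^2+o(1),
\]
and summation gives (3). In particular $\sum_j\|\phi^j\|_2^2\le1$ and
$\limsup_n\|\omega_n^l\|_2\le1$. Finally, for any $q,r,\hga$ as in
\eqref{range}, Proposition \ref{refined} and \eqref{nu} give
\[
\limsup_{n\to\infty}\|U(\cdot)\omega_n^l\|_{L^q_tL^r_\rho H^\hga_\sigma}
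\lesssim\nu_{l+1}^\theta\le\|\phi^{l+1}\|_2^\theta .
\]
The right side tends to $0$ as $l\to\infty$, which proves (1). \qed

\begin{rem}
The assumption $\al<2$ was used only to ensure that $\al<d$ and $s\le1$. The
same proof therefore works for $d\ge3$ and $\frac d{d-1}<\al<3$.
\end{rem}

\begin{rem}
Suppose that, for a pair $(q,r)$ as in \eqref{range}, the estimate
$\|U(\cdot)f\|_{L^q_tL^r_\rho H^{\ga_1}_\sigma}\lesssim\|f\|_2$ is known for
some $\ga_1>0$. H\"older's inequality between this estimate and the case
$\hga=0$ of Proposition \ref{refined} extends the proposition to all
$\hga<\ga_1$. Property (1) then holds for these $\hga$ as well, with the same
decomposition.
\end{rem}

\begin{thebibliography}{00}
\bibitem{bg} H. Bahouri and P. G\'erard, \emph{High frequency approximation of
solutions to critical nonlinear wave equations}, Amer. J. Math. \textbf{121}
(1999), 131--175.

\bibitem{bv} P. B\'egout and A. Vargas, \emph{Mass concentration phenomena for
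the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc.
\textbf{359} (2007), 5257--5282.

\bibitem{ck} R. Carles and S. Keraani, \emph{On the role of quadratic
oscillations in nonlinear Schr\"odinger equations. II. The $L^2$-critical case},
Trans. Amer. Math. Soc. \textbf{359} (2007), 33--62.

\bibitem{chkl1} Y. Cho, G. Hwang, S. Kwon and S. Lee, \emph{Profile
decompositions and blowup phenomena of mass critical fractional Schr\"odinger
equations}, Nonlinear Anal. \textbf{86} (2013), 12--29.

\bibitem{chkl2} Y. Cho, G. Hwang, S. Kwon and S. Lee, \emph{Profile
decompositions of fractional Schr\"odinger equations with angularly regular
data}, J. Differential Equations \textbf{256} (2014), 3011--3037.
(arXiv:1401.5554)

\bibitem{chl} Y. Cho, G. Hwang and S. Lee, \emph{An endpoint Strichartz estimate
in polar coordinates}, RIMS K\^oky\^uroku Bessatsu \textbf{B33} (2012), 49--57.

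\bibitem{cs} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of
dispersive equations}, J. Amer. Math. Soc. \textbf{1} (1988), 413--439.

\bibitem{dl} P. D'Ancona and R. Luc\`a, \emph{Stein--Weiss and
Caffarelli--Kohn--Nirenberg inequalities with angular integrability}, J. Math.
Anal. Appl. \textbf{388} (2012), 1061--1079. (arXiv:1105.5930)

\bibitem{fw} D. Fang and C. Wang, \emph{Weighted Strichartz estimates with
angular regularity and their applications}, Forum Math. \textbf{23} (2011),
181--205. (arXiv:0802.0058)

\bibitem{ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de
l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. \textbf{3} (1998),
213--233.

\bibitem{ky} T. Kato and K. Yajima, \emph{Some examples of smooth operators and
the associated smoothing effect}, Rev. Math. Phys. \textbf{1} (1989), 481--496.

\bibitem{kv} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at
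critical regularity}, in Evolution Equations, Clay Math. Proc. \textbf{17},
Amer. Math. Soc., 2013, 325--437.

\bibitem{lieb} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for
the intersection of two domains}, Invent. Math. \textbf{74} (1983), 441--448.

\bibitem{lions} P.-L. Lions, \emph{The concentration-compactness principle in
the calculus of variations. The locally compact case, part 2}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{mv} F. Merle and L. Vega, \emph{Compactness at blow-up time for $L^2$
solutions of the critical nonlinear Schr\"odinger equation in 2D}, Internat.
Math. Res. Notices 1998, no. 8, 399--425.

\bibitem{st} I. Schindler and K. Tintarev, \emph{An abstract version of the
concentration compactness principle}, Rev. Mat. Complut. \textbf{15} (2002),
417--436.

\bibitem{sj} P. Sj\"olin, \emph{Regularity of solutions to the Schr\"odinger
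equation}, Duke Math. J. \textbf{55} (1987), 699--715.

\bibitem{sw} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on
Euclidean Spaces}, Princeton Univ. Press, 1971.

\bibitem{ti} C. Tintarev, \emph{Concentration analysis and cocompactness},
arXiv:1309.3431.

\bibitem{ve} L. Vega, \emph{Schr\"odinger equations: pointwise convergence to
the initial data}, Proc. Amer. Math. Soc. \textbf{102} (1988), 874--878.

\bibitem{vi} M. C. Vilela, \emph{Regularity of solutions to the free
Schr\"odinger equation with radial initial data}, Illinois J. Math. \textbf{45}
(2001), 361--370.
\end{thebibliography}
\end{document}
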